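\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Guessing models and an explicit Laver function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viale proved that the proper forcing axiom yields a Laver function $f\colon\omega_2\to H_{\aleph_2}$ for guessing models. We give a short direct proof. The function is written down in advance by means of Moore's ladder coding, and one application of $\PFA$ produces a guessing model on which it predicts a given set. The argument needs neither the isomorphism theorem for guessing models nor Laver's recursion. The two other inputs of the earlier proofs, the existence of guessing models and the bound $2^{\aleph_0}\le\aleph_2$, come out as consequences.
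\end{abstract}

\maketitle

\section{Introduction}

For general background we refer to~\cite{jech}. Our conventions are collected in Section~\ref{subsect.notation}.

\begin{definition}
A set $d$ is \emph{$M$-guessed} if $d\cap M=e\cap M$ for some $e\in M$. Let $\theta\geq\aleph_2$ be regular and $M\prec H_\theta$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $M$ is \emph{$\aleph_1$-guessing} if $d$ is $M$-guessed whenever $d\subseteq X$ for some $X\in M$ and $d\cap Z\in M$ for every countable $Z\in M$.
\item $M$ is \emph{internally club} if $M\cap P_{\omega_1}M$ contains a club of $P_{\omega_1}M$.
\item $\mathrm{H}^*_\theta$ is the set of internally club, $\aleph_1$-guessing $M\prec H_\theta$ with $|M|=\aleph_1$ and $\omega_1\subseteq M$.
\end{enumerate}
\end{definition}

For $M\in\mathrm{H}^*_\theta$ the set $M\cap\omega_2$ is an ordinal below $\omega_2$. The main theorem of~\cite{viale} says that one can predict from this ordinal the image of any given set under the transitive collapse $\pi_M$.

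\begin{theorem}[Viale]\label{thm.main}
Assume $\PFA$. There is $f\colon\omega_2\to H_{\aleph_2}$ such that for every regular $\theta\geq\aleph_2$ and every $x\in H_\theta$ the set
\[
\{M\in\mathrm{H}^*_\theta : x\in M\text{ and }\pi_M(x)=f(M\cap\omega_2)\}
\]
is stationary.
\end{theorem}

This is the strong form of the conclusion, with internally club models of size $\aleph_1$, which is established in the course of Viale's proof. He also assumes a proper class of Woodin cardinals. We need these only to restate the theorem in terms of stationary tower embeddings (Corollary~\ref{cor.tower}).

Viale's proof uses the Caicedo--Veli\v{c}kovi\'c well-ordering~\cite{CV} and the stationary tower. The simplest proof we know of is due to Cox~\cite{cox}, who dispensed with both and showed:
\begin{quote}
If $2^{\aleph_0}=\aleph_2$ and the sets $\mathrm{H}^*_\theta$ are all stationary, then there is a Laver function for these models.
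\end{quote}
Along this route, Theorem~\ref{thm.main} rests on four separate arguments:
\begin{enumerate}[label=(\arabic*)]
\item\label{ing.1} $\PFA$ makes $\mathrm{H}^*_\theta$ stationary, by work of Viale and Wei\ss~\cite{VW} and Krueger~\cite{krueger}.
\item\label{ing.2} $\PFA$ implies $2^{\aleph_0}=\aleph_2$, by work of Todor\v{c}evi\'c and Veli\v{c}kovi\'c (see~\cite{vel,moore}).
\item\label{ing.3} If two internally club $\aleph_1$-guessing models have the same reals, then the collapse of one is an initial segment of the collapse of the other. This is the isomorphism theorem of~\cite{viale}; see also~\cite{CoxViale}.
\item\label{ing.4} A recursion on counterexamples, modelled on Laver's~\cite{laver}, then produces $f$.
\end{enumerate}

Our proof has the shape of the proof of~\ref{ing.1} alone: add a continuous chain of countable models, specialize a tree, and apply $\PFA$. The point is that one clause in the definition of the first poset makes the chain \emph{record the membership relation of its own union $M$ in the ordinal $M\cap\omega_2$}. The price of this clause is a pigeonhole argument. The function $f$ then simply reads $\pi_M(x)$ off that ordinal. Thus~\ref{ing.3} and~\ref{ing.4} disappear, and~\ref{ing.1} and~\ref{ing.2} are not assumed. Beyond textbook facts on stationary sets and proper forcing, the only result quoted in the proof of Theorem~\ref{thm.main} is the classical Fact~\ref{fact.BMR} on specializing trees.

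We define $f$ in Section~\ref{sect.function} and study the poset in Section~\ref{sect.poset}. The theorem is proved in Section~\ref{sect.laver}.

\subsection{Sources of the argument}
The comparison of a ladder below $\omega_1$ with a ladder below $\omega_2$, and the pigeonhole argument which controls it, come from Moore's principle $\upsilon_{\mathrm{AC}}$~\cite{moore}. He uses them to code a subset of $\omega_1$ given beforehand, whereas we code a relation added by the coding poset itself. Reading subsets of $\omega_1$ off ordinals below $\omega_2$ goes back at least to~\cite{FMS}.

Our poset is a form of Todor\v{c}evi\'c's $\in$-chain forcing~\cite{tod}, with decorations in the spirit of Neeman~\cite{neeman}. Its closest relative is Mohammadpour's poset for Moore's mapping reflection principle~\cite{moh}, which also has finite conditions and the $\omega_1$-approximation property. The arguments of Section~\ref{sect.poset} are akin to his and to those of Chodounsk\'y and Zapletal~\cite{CZ}. Obtaining guessing models from the approximation property followed by specialization is the method of Viale and Wei\ss~\cite{VW}, which builds on Baumgartner's~\cite{baum}. We prove everything we need from these works.

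\subsection{Notation}\label{subsect.notation}
We write $I$ for the set of countable ordinals which are zero or successors. Limit ordinals are nonzero. $P_\kappa X$ is the set of subsets of $X$ of size less than $\kappa$. A set $S\subseteq P(X)$ is stationary if for every $F\colon P_\omega X\to X$ some member of $S$ is closed under $F$.

For a well-founded relation $E$, not necessarily extensional, $\pi_E$ is defined by $\pi_E(b)=\{\pi_E(a): a\mathrel{E}b\}$. When $E$ is membership on $M$ we write $\pi_M$. In a poset, $q\le p$ means that $q$ is stronger than $p$. The symbols $H_\theta$ and $H_\lambda$ always denote sets of the ground model $V$.

\begin{fact}[Baumgartner, Malitz, Reinhardt~\cite{BMR}]\label{fact.BMR}
If $T$ is a tree with no uncountable chain, then there is a ccc poset which adds a function from $T$ to $\omega$ that is injective on chains.
\end{fact}

\section{Definition of the Laver function}\label{sect.function}

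This section and the next take place in $\ZFC$. Fix the following objects.
\begin{itemize}
\item For each $\delta<\omega_2$ of cofinality $\omega$, a cofinal set $C_\delta\subseteq\delta$ of order type $\omega$. For $\gamma<\delta$ put
\[
w(\gamma,\delta)=|C_\delta\cap\gamma|.
\]
This number is finite, is nondecreasing in $\gamma$, and tends to infinity as $\gamma$ approaches $\delta$.
\item For each limit $\delta<\omega_1$, ordinals $\xi_\delta,\eta_\delta\in I\cap\delta$, chosen so that
\[
S_{\xi\eta}=\{\delta:\xi_\delta=\xi\text{ and }\eta_\delta=\eta\}
\]
is stationary for all $\xi,\eta\in I$. Any partition of $\omega_1$ into $\aleph_1$ stationary sets provides such a choice.
\item For each $\alpha<\omega_2$ of cofinality $\omega_1$, an increasing continuous sequence $\langle\alpha_\delta:\delta<\omega_1\rangle$ cofinal in $\alpha$.
\end{itemize}

\begin{definition}\label{def.f}
Let $\alpha<\omega_2$ have cofinality $\omega_1$. For $\xi,\eta\in I$, let $\xi\mathrel{E_\alpha}\eta$ hold if there is a club $C\subseteq\omega_1$ such that for every $\delta\in C\cap S_{\xi\eta}$ there is $\tau<\delta$ with
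\[
w(\gamma,\delta)<w(\alpha_\gamma,\alpha_\delta)\quad\text{for all }\gamma\in C\cap(\tau,\delta).
\]
Put $f(\alpha)=\pi_{E_\alpha}(0)$ if $E_\alpha$ is well-founded. For all remaining $\alpha<\omega_2$ put $f(\alpha)=\emptyset$.
\end{definition}

The range of $\pi_{E_\alpha}$ is transitive and has size at most $\aleph_1$, so $f$ maps $\omega_2$ into $H_{\aleph_2}$.

\section{A chain of models which codes its union}\label{sect.poset}

Fix a regular $\lambda>\aleph_2$. In this section a \emph{model} is a countable elementary substructure of $H_\lambda$. For a model $N$ and $k\in\{1,2\}$ let $\chi_k(N)=\sup(N\cap\omega_k)$. If $K\in N$ are models, then $K\subseteq N$ and $\chi_k(K)<\chi_k(N)$, and we put
\[
w_k(K,N)=w(\chi_k(K),\chi_k(N)).
\]

\begin{definition}\label{def.P}
The limit ordinals in the domain of a partial function on $\omega_1$ are its \emph{nodes}. $\PP$ is the set of finite partial functions $p$ from $\omega_1$ to $H_\lambda$ such that for each node $\delta$ of $p$:
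\begin{enumerate}[label=\upshape(\alph*)]
\item\label{P.a} $p(\delta)$ is a pair $(N_\delta,\tau_\delta)$, where $N_\delta$ is a model and $\tau_\delta<\delta=N_\delta\cap\omega_1$;
\item\label{P.b} $p\restriction\delta\in N_\delta$ and $\xi_\delta,\eta_\delta\in\dom p$;
\item\label{P.c} for each node $\gamma$ of $p$ with $\tau_\delta<\gamma<\delta$,
\[
w_1(N_\gamma,N_\delta)<w_2(N_\gamma,N_\delta)\iff p(\xi_\delta)\in p(\eta_\delta).
\]
\end{enumerate}
The order is reverse inclusion. We call the $N_\delta$ the \emph{models of $p$}, and write $N^p_\delta$ when needed.
\end{definition}

The values on $I$ will enumerate the union of the models, and clause~\ref{P.c} does the coding. There are two immediate ways to extend a condition $p$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $\xi\in I\setminus\dom p$, and $y\in H_\lambda$ belongs to $N^p_\delta$ for every node $\delta>\xi$, then $p\cup\{(\xi,y)\}\in\PP$.
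\item\label{E2} If $N$ is a model and $p\in N$, then $N$ is a model of some $q\le p$. Indeed, let $\delta=N\cap\omega_1$. Use~\ref{E1} with $y=\emptyset$ to bring $\xi_\delta,\eta_\delta$ into the domain. Then give $\delta$ the value $(N,\tau)$, where $\tau$ is the maximum of the domain so far.
\end{enumerate}

\begin{lemma}\label{lem.dense}
There is a family $\mathcal{D}$ of at most $\aleph_1$ dense subsets of $\PP$ with the following property. If a filter $G$ meets every member of $\mathcal{D}$, then $g=\bigcup G$ is defined on all of $I$, its nodes form a club $D\subseteq\omega_1$, and $N_\delta=g[I\cap\delta]$ for all $\delta\in D$.
\end{lemma}

\begin{proof}
For each $\xi\in I$, put into $\mathcal{D}$ the set of conditions which are defined at $\xi$ and have a node above $\xi$. These sets are dense by~\ref{E1} and~\ref{E2}. They ensure that $I\subseteq\dom g$ and that $D$ is unbounded.

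Enumerate each model in order type $\omega$. For each limit $\delta<\omega_1$ and $n<\omega$, let $y(p)$ be the $n$th element of $N^p_\delta$ if $\delta$ is a node of $p$, and let $y(p)=\delta$ otherwise. Put $\{p: y(p)\in p[I\cap\delta]\}$ into $\mathcal{D}$. This set is dense: apply~\ref{E1} to $y(p)$ and any $\xi\in I\cap\delta$ above $\dom p\cap\delta$.

If $\delta\in D$, then $g[I\cap\delta]\subseteq N_\delta$ by~\ref{P.b}. In particular $\delta\notin g[I\cap\delta]$, so these dense sets give $N_\delta\subseteq g[I\cap\delta]$. If $\delta\notin D$, they give $\xi\in I\cap\delta$ with $g(\xi)=\delta$. Every node $\gamma>\xi$ then satisfies $\delta\in N_\gamma\cap\omega_1=\gamma$, so $\delta$ is not a limit point of $D$.
\end{proof}

Let $\mu$ be a sufficiently large regular cardinal. The next lemma gives both properness and the approximation property.

\begin{lemma}\label{lem.key}
Let $N^*\prec H_\mu$ be countable with $H_\lambda,\PP\in N^*$, and suppose that $N=N^*\cap H_\lambda$ is a model of $q\in\PP$. Let $\Phi\in N^*$ assign to each $A\subseteq\PP$ a finite set $\Phi(A)\subseteq A$. Then there is $A\subseteq\PP$ in $N^*$ such that $q\in A$ and every member of $\Phi(A)$ is compatible with $q$.
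\end{lemma}

\begin{proof}
Let $\delta=N\cap\omega_1$ and $p=q\restriction\delta\in N$. Let $(i,j)=(1,2)$ if $q(\xi_\delta)\in q(\eta_\delta)$, and $(i,j)=(2,1)$ otherwise.

For each $k\in\{1,2\}$ and each model $N'$ of $q$ above $N$, the ladder $C_{\chi_k(N')}$ has only finitely many points below $\chi_k(N)$. Choose $\sigma_k\in N\cap\omega_k$ above all these points. Then for each such $N'$ and each model $K\in N$ containing $\sigma_1$ and $\sigma_2$,
\begin{equation}\label{eq.same}
w_k(K,N')=w_k(N,N')\qquad(k=1,2).
\end{equation}

For $\zeta<\omega_j$ define
\begin{align*}
A_\zeta&=\{r\le p:\sigma_1,\sigma_2,\zeta\in N^r_\gamma\text{ for every node $\gamma$ of $r$ outside }\dom p\},\\
h(\zeta)&=\sup\{\chi_i(K): K\text{ is a model of some }r\in\Phi(A_\zeta)\}.
\end{align*}
The sequence of the $A_\zeta$ and the function $h\colon\omega_j\to\omega_i$ belong to $N^*$, and $q\in A_\zeta$ for all $\zeta\in N\cap\omega_j$.

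There is $\beta<\omega_i$ such that $h(\zeta)\le\beta$ for unboundedly many $\zeta<\omega_j$. Indeed, if $j=1$ then $h$ is bounded, and if $j=2$ then $h$ is constant on an unbounded set. By elementarity we may take $\beta\in N$, and the corresponding $\zeta\in N$ are cofinal in $\chi_j(N)$. So we can fix $\zeta\in N\cap\omega_j$ with
\[
h(\zeta)\le\beta\quad\text{and}\quad w(\beta,\chi_i(N))<w(\zeta,\chi_j(N)).
\]

We show that $A=A_\zeta$ works. Let $r\in\Phi(A)$. Then $p\subseteq r\in N$, so $q\cup r$ is a function whose restriction to $\delta$ is $r$, and it satisfies~\ref{P.a} and~\ref{P.b}. Clause~\ref{P.c} has to be checked only for a node $\gamma$ of $r$ outside $\dom p$ and a node $\delta'\ge\delta$ of $q$ with $\tau_{\delta'}<\gamma$. Let $K=N^r_\gamma$. If $\delta'=\delta$, then
\[
w_i(K,N)\le w(\beta,\chi_i(N))<w(\zeta,\chi_j(N))\le w_j(K,N),
\]
which gives~\ref{P.c} by the choice of $(i,j)$. If $\delta'>\delta$, then $\tau_{\delta'}<\delta$, so the equivalence in~\ref{P.c} holds in $q$ for the pair $\delta,\delta'$. By~\eqref{eq.same} it holds for the pair $\gamma,\delta'$ too. Hence $q\cup r\in\PP$.
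\end{proof}

\begin{proposition}\label{prop.proper}
$\PP$ is proper. Moreover, if $G$ is $V$-generic for $\PP$, and $d\subseteq H_\lambda$ in $V[G]$ satisfies $d\cap Z\in V$ for all countable $Z\subseteq H_\lambda$ in $V$, then $d\in V$.
\end{proposition}

\begin{proof}
Let $N^*\prec H_\mu$ be countable with $H_\lambda,\PP\in N^*$, and let $N=N^*\cap H_\lambda$. By~\ref{E2}, properness follows once we show that any condition having $N$ as a model is $(N^*,\PP)$-generic. Let $U\in N^*$ be dense and let $q\in U$ extend such a condition. Choose $\Phi\in N^*$ so that $\Phi(A)$ consists of one member of $A\cap U$ whenever there is one. For the set $A$ given by Lemma~\ref{lem.key} we have $q\in A\cap U$. So $\Phi(A)$ supplies a member of $U\cap N^*$ compatible with $q$, as required.

Now let $p$ force that $\dot d$ is as in the statement, and take $N^*$ to contain $p$ and $\dot d$. Find $q\le p$ which has $N$ as a model and decides $\dot d\cap N$. Say that two conditions \emph{disagree} if, for some $y\in H_\lambda$, they decide ``$y\in\dot d$'' in opposite ways. Choose $\Phi\in N^*$ so that $\Phi(A)$ consists of two disagreeing members of $A$ whenever there are such, and take $A$ from Lemma~\ref{lem.key}.

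Two disagreeing conditions in $N^*$ disagree about some $y\in N$, so they cannot both be compatible with $q$. Hence no two members of $A$ disagree. Since $q\in A$, the set
\[
e=\{y\in H_\lambda:\text{some $r\in A$ forces }y\in\dot d\}\in N^*
\]
satisfies $q\Vdash\dot d\cap N=e\cap N$. As $q$ is $(N^*,\PP)$-generic, it forces $N^*[\dot G]\cap H_\lambda=N$. By elementarity of $N^*[\dot G]$, it forces $\dot d=e$.
\end{proof}

\section{The Laver function under $\PFA$}\label{sect.laver}

\subsection{Proof of Theorem~\ref{thm.main}}
Assume $\PFA$ and let $f$ be as in Definition~\ref{def.f}. Fix a regular $\theta\geq\aleph_2$, a set $x\in H_\theta$ and a function $F\colon P_\omega H_\theta\to H_\theta$. We must find $M\in\mathrm{H}^*_\theta$ which contains $x$, is closed under $F$, and satisfies $\pi_M(x)=f(M\cap\omega_2)$.

Take a regular $\lambda>|H_\theta|$ and form $\PP$. Let $p_0$ be the condition
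\[
0\mapsto x,\qquad 1\mapsto F,\qquad 2\mapsto H_\theta.
\]
For a filter $G$ meeting the dense sets of Lemma~\ref{lem.dense} we keep the notation $g$, $D$, $N_\delta$ of that lemma. Thus $\langle N_\delta:\delta\in D\rangle$ is a continuous $\in$-chain with union
\[
M_G=g[I]\prec H_\lambda.
\]
Let $T_G$ consist of the pairs $(\delta,d)\in D\times M_G$ such that $d\subseteq N_\delta\cap H_\theta$ and $d$ is not $N_\delta$-guessed. It is a tree under the order
\[
(\gamma,c)<(\delta,d)\iff\gamma<\delta\text{ and }c=d\cap N_\gamma.
\]

\begin{claim}\label{cl.tree}
In $V$ there is a filter $G\ni p_0$ which meets the dense sets of Lemma~\ref{lem.dense} and for which $T_G$ has no uncountable chain.
\end{claim}

\begin{proof}
First let $G$ be $V$-generic, so that $M_G=H_\lambda$ by~\ref{E1}. Suppose that $\{(\delta,d_\delta):\delta\in B\}$ is an uncountable chain of $T_G$ in $V[G]$, and put $d=\bigcup_{\delta\in B}d_\delta\subseteq H_\theta$. Every countable $Z\subseteq H_\lambda$ in $V$ is included in $N_\delta$ for some $\delta\in B$, so $d\cap Z=d_\delta\cap Z\in V$. By Proposition~\ref{prop.proper}, $d\in V$, and hence $d\in H_\lambda$. Then $d\in N_\delta$ for some $\delta\in B$, and $d_\delta=d\cap N_\delta$ is $N_\delta$-guessed, a contradiction.

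By Fact~\ref{fact.BMR} there is a name $\dot{\mathbb{Q}}$ for a ccc poset adding a function $\dot s\colon T_{\dot G}\to\omega$ which is injective on chains. For $\delta<\omega_1$ and $\xi\in I$, let $\dot n_{\delta\xi}$ name $\dot s(\delta,\dot g(\xi))$ if this is defined, and $0$ otherwise. The poset $\PP*\dot{\mathbb{Q}}$ is proper. So $\PFA$ gives a filter on it which decides each $\dot n_{\delta\xi}$, say as $n_{\delta\xi}$, and whose projection $G$ to $\PP$ contains $p_0$ and meets the dense sets of Lemma~\ref{lem.dense}.

Suppose that $(\gamma,g(\xi))<(\delta,g(\eta))$ are elements of $T_G$, where $\xi,\eta\in I$. This fact depends only on the values of $g$ at $\gamma,\delta,\xi,\eta$, so some condition in $G$ forces it of $T_{\dot G}$. Therefore $n_{\gamma\xi}\ne n_{\delta\eta}$. It follows that all chains of $T_G$ are countable.
\end{proof}

Fix such a $G$ and put $M=M_G\cap H_\theta$. Since $x,F,H_\theta\in M_G$, we have $x\in M\prec H_\theta$ and $M$ is closed under $F$.

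\begin{claim}
$M\in\mathrm{H}^*_\theta$.
\end{claim}

\begin{proof}
Clearly $|M|=\aleph_1$ and $\omega_1\subseteq M$. The sets $N_\delta\cap H_\theta$ for $\delta\in D$ belong to $M$ and form a club of $P_{\omega_1}M$, so $M$ is internally club.

Let $d\subseteq X\in M$ satisfy $d\cap Z\in M$ for all countable $Z\in M$. In particular $d\cap N_\delta\in M$ for all $\delta\in D$. Suppose that $d$ is not $M$-guessed. Then each $e\in M_G$ differs from $d$ at some point of $M_G$, since otherwise $e\cap X\in M$ would guess $d$. For club many $\delta\in D$, the model $N_\delta$ is closed under a function choosing such a point, so that $d\cap N_\delta$ is not $N_\delta$-guessed. The corresponding pairs $(\delta,d\cap N_\delta)$ form an uncountable chain in $T_G$, contrary to Claim~\ref{cl.tree}.
\end{proof}

\begin{claim}
$f(\alpha)=\pi_M(x)$, where $\alpha=M\cap\omega_2$.
\end{claim}

\begin{proof}
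The sequence $\langle\chi_2(N_\delta):\delta\in D\rangle$ is increasing, continuous and cofinal in $\alpha$. So $\alpha$ has cofinality $\omega_1$, and $\chi_2(N_\delta)=\alpha_\delta$ for all $\delta$ in some club $D'\subseteq D$. For $\delta\in D'\cap S_{\xi\eta}$ and $\gamma\in D'\cap(\tau_\delta,\delta)$, clause~\ref{P.c} of Definition~\ref{def.P} now reads
\begin{equation}\label{eq.read}
w(\gamma,\delta)<w(\alpha_\gamma,\alpha_\delta)\iff g(\xi)\in g(\eta).
\end{equation}
Thus if $g(\xi)\in g(\eta)$, then $D'$ witnesses $\xi\mathrel{E_\alpha}\eta$. Conversely, let $C$ witness $\xi\mathrel{E_\alpha}\eta$. Pick a limit point $\delta$ of $C\cap D'$ in $S_{\xi\eta}$. Applying~\eqref{eq.read} to a large enough $\gamma\in C\cap D'\cap\delta$, we get $g(\xi)\in g(\eta)$.

So $E_\alpha$ is the pullback of $\in$ along the surjection $g\restriction I\colon I\to M_G$. It is therefore well-founded, and by induction $\pi_{E_\alpha}(\xi)=\pi_{M_G}(g(\xi))$ for all $\xi\in I$. As $H_\theta$ is transitive, $\pi_{M_G}$ extends $\pi_M$. Hence
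\[
f(\alpha)=\pi_{E_\alpha}(0)=\pi_{M_G}(x)=\pi_M(x).\qedhere
\]
\end{proof}

Theorem~\ref{thm.main} follows from the three claims.\qed

\subsection{The formulation with generic embeddings}
We recall the class $\mathcal{J}_{\aleph_2}$ of~\cite{viale}. Let $\delta$ be a Woodin cardinal and $\theta\in(\aleph_2,\delta)$ be regular. Let $G$ be $V$-generic for the full stationary tower on $\delta$, and suppose that $G$ concentrates on guessing models $M\prec H_\theta$ with $M\cap\omega_2\in\omega_2$. The ultrapower embeddings $j\colon V\to W$ given by the projections $G\restriction H_\theta$ of such filters form $\mathcal{J}_{\aleph_2}$. We use two standard facts~\cite[Chapter 2]{larson}: these ultrapowers are well-founded, and the identity function represents $j[H_\theta]$.

\begin{corollary}\label{cor.tower}
Assume $\PFA$ and that there is a proper class of Woodin cardinals. Then $f$ is a strong $\mathcal{J}_{\aleph_2}$-Laver function. That is, for every $x$ and every $\rho>\rank(x)$ there is $j\colon V\to W$ in $\mathcal{J}_{\aleph_2}$ with $j(f)(\omega_2^V)=x$ and $j[V_\rho]\in W$.
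\end{corollary}

\begin{proof}
Take a regular $\theta>\aleph_2$ with $V_\rho\in H_\theta$, and a Woodin cardinal $\delta>\theta$. Let $S$ be the stationary set given by Theorem~\ref{thm.main}, and force with the tower below $S$. The resulting embedding $j\colon V\to W$ is in $\mathcal{J}_{\aleph_2}$, and $Y=j[H_\theta]\in j(S)$ by \L o\'s's theorem. So $Y\cap j(\omega_2^V)=j[\omega_2^V]$ is an ordinal below $j(\omega_2^V)$. It must equal $\omega_2^V$, which is therefore the critical point of $j$. Finally
\[
j(f)(\omega_2^V)=\pi_Y(j(x))=x\qquad\text{and}\qquad j[V_\rho]=Y\cap j(V_\rho)\in W.\qedhere
\]
\end{proof}

\section{Conclusions}
We end with three comments on the scope of the proof.
\begin{enumerate}
\item If $x\subseteq\omega_1$ and $x\in M\in\mathrm{H}^*_\theta$, then $\pi_M(x)=x$. So under $\PFA$ the range of $f$ includes $P(\omega_1)$. The argument thus reproves $2^{\aleph_1}=\aleph_2$, along with the stationarity of $\mathrm{H}^*_\theta$.
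\item Any two choices of $\langle\alpha_\delta:\delta<\omega_1\rangle$ agree on a club, so they give the same $E_\alpha$. Hence $f$ is definable over $H_{\aleph_2}$ from the sequence of the sets $S_{\xi\eta}$ and a predicate for the ladders $C_\delta$.
\item We apply $\PFA$ itself. We do not reprove the isomorphism theorem, or Cox's result that some Laver function already exists under his weaker hypothesis.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{baum} J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook of set-theoretic topology, North-Holland, 1984, pp.~913--959.

\bibitem{BMR} J.~Baumgartner, J.~Malitz, and W.~Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{CV} A.~E. Caicedo and B.~Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. \textbf{13} (2006), 393--408.

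\bibitem{CZ} D.~Chodounsk\'y and J.~Zapletal, \emph{Why Y-c.c.}, Ann. Pure Appl. Logic \textbf{166} (2015), 1123--1149.

\bibitem{cox} S.~D. Cox, \emph{Prevalence of generic Laver diamond}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1405.2791.

\bibitem{CoxViale} S.~Cox and M.~Viale, \emph{Martin's Maximum and tower forcing}, Israel J. Math. \textbf{197} (2013); arXiv:1110.1584.

\bibitem{FMS} M.~Foreman, M.~Magidor, and S.~Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

\bibitem{jech} T.~Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{krueger} J.~Krueger, \emph{Internally club and approachable}, Adv. Math. \textbf{213} (2007), 734--740.

\bibitem{larson} P.~B. Larson, \emph{The stationary tower}, University Lecture Series, vol.~32, Amer. Math. Soc., 2004.

\bibitem{laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

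\bibitem{moh} R.~Mohammadpour, \emph{Almost strong properness}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2011.00842.

\bibitem{moore} J.~T. Moore, \emph{Set mapping reflection}, J. Math. Log. \textbf{5} (2005); arXiv:math/0501526.

\bibitem{neeman} I.~Neeman, \emph{Forcing with sequences of models of two types}, Notre Dame J. Form. Log. \textbf{55} (2014), 265--298.

\bibitem{tod} S.~Todor\v{c}evi\'c, \emph{A note on the proper forcing axiom}, Axiomatic set theory, Contemp. Math., vol.~31, Amer. Math. Soc., 1984, pp.~209--218.

\bibitem{vel} B.~Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. \textbf{94} (1992), 256--284.

\bibitem{viale} M.~Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic \textbf{163} (2012); arXiv:1012.2212.

\bibitem{VW} M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011); arXiv:1012.2046.

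\end{thebibliography}

\end{document}
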